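# The higher order Schrödinger equation: global well-posedness in $H^{1/4}$ and non-uniqueness below it

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study the Hasegawa–Kodama equation on the line,
$$u_t+iau_{xx}+bu_{xxx}+ic|u|^2u+d|u|^2u_x+e\,u^2\bar u_x=0,\qquad u(0)=u_0, \tag{1.1}$$
with real coefficients and $b\ne0$.

**Known results.** Staffilani [S] proved local well-posedness in $H^s$ for $s\ge1/4$. Laurey [L] obtained global well-posedness for $s\ge1$ when $e\neq0$, and Wang [W] reached $s>6/7$. Carvajal [C1] proved it for $s>1/4$, assuming
$$e\ne0,\qquad c=(d-e)a/(3b). \tag{1.2}$$
To my knowledge these are the best global results outside three special cases (see also the account in [BG]).

* For real mKdV, Guo [G] and Kishimoto [Ki] reached $s=1/4$ through the Miura map.
* In the integrable case $e=0$, $3bc=ad$, Harrop-Griffiths, Killip and Vişan [HKV] proved global well-posedness for all $s>-1/2$.
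* For $d=e=0$ the local theory extends below $L^2$ [C3], so mass conservation applies.

The known obstructions below $H^{1/4}$ concern uniform continuity or smoothness of the solution map [KPV2, CCT, C2]. As [HKV] shows, such obstructions do not prevent well-posedness.

**New results.** We reach the endpoint and remove (1.2). We then show that well-posedness itself can fail for every $s<1/4$.

**Theorem 1.** For all real $a,b,c,d,e$ with $b\neq0$, (1.1) is globally well-posed in $H^s(\mathbb R)$ for every $s\ge1/4$. If $e\ne0$ or $3bc=ad$, then
$$\|u(t)\|_{H^{1/4}}\le C\big(\|u_0\|_{H^{1/4}}+\langle t\rangle^{1/4}\big).$$
In all cases $\|u(t)\|_{H^{1/4}}\le C\exp(C|t|)(1+\|u_0\|_{H^{1/4}})$. Here $C$ depends only on the coefficients and an upper bound for $\|u_0\|_2$.

**Theorem 2.** Consider the following equation, which satisfies (1.2):
$$u_t+u_{xxx}+3|u|^2u_x-3u^2\bar u_x=0. \tag{1.3}$$
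There are a real function $u_0\in\bigcap_{s<1/4}H^s$ and distributional solutions
$$u^\alpha\in C_{\rm weak}([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1_{\rm loc}),\qquad \alpha\in[0,1],$$
with $u^\alpha(0)=u_0$, such that:

1. No two of the $u^\alpha$ agree on any interval $(0,t_*)$.
2. Each $u^\alpha$ is an $L^2_{\rm loc}$ limit of smooth solutions whose Schwartz data converge to $u_0$ in every $H^s$, $s<1/4$.

Hence, for $s<1/4$ and $t_*>0$, the solution map has no continuous extension from $H^s$ to $\mathcal D'((0,t_*)\times\mathbb R)$. For a given $s<1/4$, the norm $\|u_0\|_{H^s}$ can be taken arbitrarily small.

Thus **the family (1.1) is globally well-posed in $H^s$ for all coefficients if and only if $s\ge1/4$**, even if only continuous dependence is required. The same holds for the subfamily (1.2). By the reduction in Section 2, the ill-posedness extends to all coefficients satisfying (1.2) with $e=-d$ and $bd>0$. I do not claim it for other coefficients.

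**Methods.** Theorem 1 uses a corrected energy, as in [CKSTT, C1], but leaves the low frequencies to the conserved mass. For Theorem 2, each of infinitely many wave packets amplifies a tiny perturbation by modulational instability, then passes it to a packet of much lower frequency. The idea of sending information down a lacunary sequence from infinite frequency appears, with a different mechanism, in work of Palasek and Coiculescu–Palasek on Navier–Stokes [P, CP]. We also use Kato's smoothing identity [Ka].

## 2. Proof of Theorem 1

Put $\mu=a/(3b)$ and $u(t,x)=e^{-i\mu x+2ib\mu^3t}\tilde u(bt,x-3b\mu^2t)$. This reduces (1.1) to $a=0$, $b=1$, with $(c,d,e)$ replaced by $(c-\mu(d-e),d,e)/b$. Write the reduced equation as $u_t+u_{xxx}+\mathcal N(u)=0$. The reflection $(t,x)\mapsto(-t,-x)$ only changes the sign of $c$, so we take $t\ge0$.

We quote two results.

**Linear estimates [KPV1].**
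$$\|\partial_xe^{-t\partial_x^3}\varphi\|_{L^\infty_xL^2_t}+\|e^{-t\partial_x^3}\varphi\|_{L^5_xL^{10}_t}\lesssim\|\varphi\|_2 .$$

**Local theory [S].** For $s\ge1/4$ the problem is well-posed in $H^s$ on an interval $J$ of length $\sim(1+\|u_0\|_{H^{1/4}})^{-4}$, with uniqueness in the contraction space, and
$$\|u\|_{L^4_xL^\infty_J}\lesssim1+\|u_0\|_{H^{1/4}}.$$
(The exponent $-4$ follows from the case of bounded data by the mKdV scaling, which only decreases $|c|$.)

It therefore suffices to prove the stated bounds for $H^\infty$ solutions. These conserve $\|u\|_2$, since $\operatorname{Re}(\bar u\mathcal N(u))=\frac{d+e}4\partial_x|u|^4$. Constants may depend on this norm.

**The multiplier.** Fix a smooth even $0\le\chi\le1$ that vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. For large $N$ let $m_0=|\xi|^{1/2}\chi(\xi/N)$. Set
$$\psi=e\,\xi m_0,\qquad m=\frac{\psi}{c+e\xi}\ \text{ if }e\ne0,\qquad m=m_0\ \text{ if }e=0.$$
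Then $\psi$ is odd and $m\sim m_0$. The quantity $E=\langle m(D)u,u\rangle$ satisfies
$$0\le E\lesssim\|u\|_{H^{1/4}}^2\lesssim N^{1/2}+E .$$

On $\{\xi_1+\xi_3=\xi_2+\xi_4\}$ put $\sigma=\xi_1+\xi_3$, $\alpha=\xi_1-\xi_2$, $\beta=\xi_1-\xi_4$, and
$$[g]=g(\xi_1)-g(\xi_2)+g(\xi_3)-g(\xi_4).$$
Let $\Lambda(S)$ be the integral of $S\,\hat u(\xi_1)\overline{\hat u(\xi_2)}\hat u(\xi_3)\overline{\hat u(\xi_4)}$ over this set, normalized by $\Lambda(1)=\int|u|^4$. Symmetrization gives
$$E'=-2\operatorname{Re}\Lambda\big(i\,m(\xi_4)(c+\tfrac d2\sigma-e\xi_2)\big)=\tfrac i2\Lambda\big([\psi]+(\tfrac d2-e)\sigma[m]\big)+\mathcal R .$$
Here $\mathcal R=0$ if $e\ne0$, and $\mathcal R=-2\operatorname{Re}\langle ic|u|^2u,m(D)u\rangle$ if $e=0$.

Let $r$ range over $[-\frac12,\frac12]^2\times[0,1]$. The fundamental theorem of calculus and the oddness of $\psi''$ give
$$[m]=\alpha\beta\int m''(\tfrac\sigma2+r_1\alpha+r_2\beta)\,dr,\qquad [\psi]=\frac{\alpha\beta\sigma}2\int\psi'''(r_3\tfrac\sigma2+r_1\alpha+r_2\beta)\,dr .$$
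Also $[\xi^3]=3\alpha\beta\sigma$. Define
$$S=-\frac1{12}\int\Big(\psi'''(r_3\tfrac\sigma2+r_1\alpha+r_2\beta)+(d-2e)\,m''(\tfrac\sigma2+r_1\alpha+r_2\beta)\Big)dr .$$
The linear flow contributes $i\Lambda(S[\xi^3])$ to $\frac d{dt}\Lambda(S)$. Therefore
$$(E+\Lambda(S))'=\mathcal R+\mathcal R_6,$$
where $\mathcal R_6$ is the sum of the four terms obtained from $\Lambda(S)$ by replacing one $u$ with $-\mathcal N(u)$.

From $\|\hat g\|_1^2\lesssim\|g\|_2\|g'\|_2$ we get $\|\widehat{m''}\|_1+\|\widehat{\psi'''}\|_1\lesssim N^{-3/2}$. By Fourier inversion there is a measure $\varpi$ of total variation $O(N^{-3/2})$ such that
$$\Lambda(S)=\iint u(x+y_1)\bar u(x+y_2)u(x+y_3)\bar u(x+y_4)\,dx\,d\varpi(y). \tag{2.1}$$

**The bootstrap.** Suppose $E\le N^{1/2}$ on $[0,t]$. Then $\|u\|_{H^{1/4}}\lesssim N^{1/4}$ there, and $|\Lambda(S)|\lesssim N^{-3/2}\|u\|_4^4\lesssim N^{-1/2}$.

Split $[0,t]$ into $O(1+Nt)$ intervals $J$ of length at most $c_0/N$, with $c_0$ small. On each of them $\|u\|_{L^4_xL^\infty_J}\lesssim N^{1/4}$. Let $Z=\|u_0\|_2+\|\mathcal N(u)\|_{L^1_JL^2_x}$. Duhamel's formula and the linear estimates, with Bernstein's inequality for $|\xi|\le1$, give
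$$\big\||u|+|u_x|+N^{1/2}|m(D)u|\big\|_{L^\infty_xL^2_J}+\|u\|_{L^5_xL^{10}_J}\lesssim Z .$$
Thus $Z\lesssim1+|J|^{1/2}N^{1/2}Z$, so $Z\lesssim1$. By (2.1) and Hölder's inequality,
$$\int_J|\mathcal R_6|\lesssim N^{-3/2}\big\||u|+|u_x|\big\|_{L^\infty_xL^2_J}\|u\|^5_{L^5_xL^{10}_J}\lesssim N^{-3/2},$$
$$\int_J|\mathcal R|\lesssim\|u\|_{L^2_JL^2_x}\|u\|^2_{L^4_xL^\infty_J}\|m(D)u\|_{L^\infty_xL^2_J}\lesssim N^{-1/2}.$$
Let $\iota=1$ if $e=0\ne c$, and $\iota=0$ otherwise. Summing over $J$,
$$E(t)\le C_1\big(\|u_0\|^2_{H^{1/4}}+(1+t)N^{-1/2}+\iota\,tN^{1/2}\big).$$

Given $t_*$ with $\iota t_*\le1/(4C_1)$, take $N=C_2(1+t_*+\|u_0\|_{H^{1/4}}^4)$ with $C_2$ large. The right side is then at most $N^{1/2}/2$ for $t\le t_*$. By continuity, $\|u\|_{H^{1/4}}\lesssim N^{1/4}$ on $[0,t_*]$. If $\iota=0$, this is the polynomial bound. If $\iota=1$, iteration gives the exponential bound. ∎

## 3. The data for Theorem 2

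The notation of Section 2 is no longer in force. Put $\mathcal A=\partial_t+\partial_x^3$ and $J(u)=\operatorname{Im}(\bar uu_x)$. Equation (1.3) reads
$$\mathcal Au+6iJ(u)u=0 .$$
Every real solution $v$ of $\mathcal Av=0$ solves it. For such $v$, real $w$ and $U=v+iw$,
$$\mathcal AU+6iJ(U)U=i\mathcal L_vw-6(vw_x-v_xw)w,\qquad \mathcal L_vw:=\mathcal Aw+6(v^2w_x-vv_xw). \tag{3.1}$$
The perturbation passed between packets will be an imaginary multiple of
$$K[v]=v_x-6v\int_x^\infty v^2 .$$

**Parameters.** Let $\nu_n=2^{2^n}$ and
$$N_n=e^{\nu_n},\quad\lambda_n=\exp(\nu_n^{3/4}),\quad k_n=\Big(\frac{\lambda_n}{3N_n}\Big)^{1/2},\quad\varepsilon_n=\frac{k_n}{N_n},\quad R_n=N_n^{3/5}.$$
Let $\tau_n$ be the least multiple of $2\pi$ exceeding $100\nu_{n+1}$. Put $t_n=\sum_{j\ge n}\tau_j/\lambda_j$, so that $t_n\downarrow0$, and let $I_n=[t_{n+1},t_n]$.

We take $n$ large and usually drop it. We write $A\lessapprox B$, or $A=O^*(B)$, if $|A|\le N^{o(1)}B$ as $n\to\infty$. Thus
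$$\tau,\ \lambda,\ N_{n-1}\lessapprox1,\qquad k=N^{-1/2+o(1)},\qquad\varepsilon=N^{-3/2+o(1)}.$$
For each fixed $C$ we have $|I|N_{n-1}^C\to0$ and $N^Ce^{-\tau}\to0$. Bounds containing an exponent $l$ are asserted for every sufficiently large fixed $l$. *Negligible* means $O(N^{-l})$.

Introduce the variables
$$T=\lambda(t-t_{n+1}),\qquad Y=k\big(x+R+3N^2(t-t_n)\big),\qquad\phi=Nx+N^3t .$$
For $Z=Z(T,Y)$,
$$\mathcal A(Ze^{i\phi})=\lambda\big(Z_T+iZ_{YY}+\tfrac\varepsilon3Z_{YYY}\big)e^{i\phi}. \tag{3.2}$$
A function of $(t,x)\in I\times\mathbb R$ is *tame* if it and each of its derivatives are $O^*(\langle x\rangle^{-l})$. Tame functions of $(T,Y)\in[0,\tau]\times\mathbb R$ are defined in the same way in those variables.

**The packets.** Fix a Schwartz function $\kappa\ge0$ with integral $1$ and $\operatorname{supp}\hat\kappa\subset[-1,1]$. Put
$$\chi=1_{[-\tau^{16},\tau^{16}]}*\tau^{-4}\kappa(\tau^{-4}\cdot),\qquad\eta=\tau^{-2},\qquad P^\circ=1+\eta e^{iT}\cos Y .$$
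Then $0\le\chi\le1$, $\|\chi'\|_{H^3}\lesssim\tau^{-2}$, and $\|\chi-1_{[-\tau^{16},\tau^{16}]}\|_1\lesssim\tau^4$.

Let $P$ solve $P_T+iP_{YY}+\frac\varepsilon3P_{YYY}=0$ with $P(0)=\chi P^\circ(0)$. It is tame, with Fourier support in $[-2,2]$. Since $P^\circ_T+iP^\circ_{YY}=0$, the function $\chi P^\circ$ solves the equation of $P$ up to $O(\tau^{-2})$ in $H^1$. Hence on $[0,\tau]$
$$\|P-\chi P^\circ\|_{H^1}\lesssim\tau^{-1},\qquad\|P\|_\infty\le1+C/\tau . \tag{3.3}$$

Fix a large $n_*$ and set
$$p_n=k\operatorname{Re}(Pe^{i\phi}),\qquad v_n=\sum_{n_*\le j\le n}p_j,\qquad u_0=\sum_{j\ge n_*}p_j(0).$$
By (3.2), $\mathcal Ap_n=0$. Since $\|p_n\|_{H^s}=N_n^{s-1/4+o(1)}$, the series converges in $H^s$ for every $s<1/4$. Its sum is small if $n_*$ is large.

Write $p=p_n$, $f=v_{n-1}$ and $v=p+f$. Each Schwartz seminorm of $f$ on $I$ is $O(N_{n-1}^C)$ for some $C$, so $f$ is tame.

**The crossing.** The packet $p$ moves left and crosses $f$ just before $t_n$, when its centre is at $-R$. Put
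$$\beta=\langle\max(x,0)\rangle^{-1}\langle\min(Y,0)\rangle^{-1}.$$
On $I$ we have $\|\beta\|_{L^2_x}\lesssim R^{1/2}$. If $t\le t_n-R/N^2$, every $x$ satisfies $x\ge R$ or $Y\le-kR$. Therefore
$$\beta\le N^{-1/10}\ \text{ for }t\le t_n-N^{-7/5},\qquad\int_I\|\beta^l\|_{L^2_x}\,dt\lesssim N^{-11/10}. \tag{3.4}$$

**The norms.** To discard packets that have already passed, we use
$$\|z\|_{(n)}^2=\int\rho_n|z|^2dx,\qquad\rho_n(x)=\int_{-\infty}^{\gamma_nx}\langle y\rangle^{-400}dy,\qquad\gamma_n=N_n^{-5}.$$
We have $\rho_{n-1}\le2\rho_n\lesssim1$. Splitting the integral at $x=-R/2$ gives
$$\|\langle Y\rangle^{-l}\|_{(n-1)}\le N^{-119}\quad\text{at }t=t_n. \tag{3.5}$$

## 4. Amplification inside one packet

The leading envelope operator is
$$\mathcal M_PW=W_T+iW_{YY}-2\operatorname{Im}(\bar PW)P .$$
Since $2\operatorname{Im}(\bar PW)\operatorname{Re}(\bar PW)\le|P|^2|W|^2$, (3.3) gives, for $0\le T\le\tau$,
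$$e^{-T}\|W(T)\|_2\lesssim\|W(0)\|_2+\int_0^Te^{-T'}\|\mathcal M_PW\|_2\,dT'. \tag{4.1}$$

Apply this to $Y^r\partial_Y^jW$, by induction on $r$ and then on $j$. Each step costs a factor $N^{o(1)}$, and $T$-derivatives are recovered from the equation. So $e^{-T}W$ is tame whenever $e^{-T}\mathcal M_PW$ is tame and the Schwartz seminorms of $W(0)$ are $O^*(1)$.

**Lemma 3.** If $\mathcal M_PW^0=0$ and $W^0(0)=iP(0)$, then
$$\operatorname{Re}\int\bar PW^0\,dY\Big|_{T=\tau}=(2+o(1))\,\tau^{12}e^\tau .$$

*Proof.* Let $W^\circ$ be the $2\pi$-periodic solution of $\mathcal M_{P^\circ}W^\circ=0$ with $W^\circ(0)=iP^\circ(0)$. Estimate (4.1) holds on the circle for $P^\circ$. The $Y$-derivatives of $P^\circ$ are $O(\eta)$ and $\eta\tau\le1$, so $\|W^\circ\|_{H^2}\lesssim e^T$.

The function $B=(2T-i)e^{iT}+2\sinh T+2i\cosh T$ satisfies
$$B'-iB=2\operatorname{Im}\big(B+e^{-iT}(i+2T)\big)+2e^{iT},\qquad B(0)=i .$$
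Hence $\mathcal M_{P^\circ}(i+2T+\eta B\cos Y)=O(\eta^2e^T)$. By (4.1), $W^\circ$ equals $i+2T+\eta B\cos Y$ up to $O(\eta^2\tau e^T)$ in $L^2$. Thus
$$\Theta:=\operatorname{Im}(\overline{P^\circ}W^\circ)=1+2\eta\cosh T\cos Y+O_{L^2}(\eta^2\tau e^T).$$

Writing $\operatorname{av}$ for the mean over a period, we have
$$\frac d{dT}\operatorname{av}(\overline{P^\circ}W^\circ)=2\operatorname{av}(\Theta|P^\circ|^2).$$
The right side is real, so $\operatorname{av}\Theta$ is constant. Since $|P^\circ|^2=1+2\eta\cos T\cos Y+\eta^2\cos^2Y$, the right side equals
$$4\eta^2\cosh T\cos T+O(1+\eta^3\tau e^T).$$
Integrating and using $\tau\in2\pi\mathbb Z$, we get $\operatorname{Re}\operatorname{av}(\overline{P^\circ}W^\circ)(\tau)=(1+o(1))\tau^{-4}e^\tau$.

On the line,
$$\mathcal M_P(\chi W^\circ)=i\chi''W^\circ+2i\chi'W^\circ_Y+2\chi\big(\Theta P^\circ-\operatorname{Im}(\bar PW^\circ)P\big).$$
This is $O(\tau^2e^T)$ in $L^2$, by (3.3) and $\|\chi(1-\chi^2)\|_2\lesssim\tau^2$. So $\|W^0-\chi W^\circ\|_2\lesssim\tau^3e^T$. Since $\|P\|_2\lesssim\tau^8$, at $T=\tau$ we obtain
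$$\int\bar PW^0=\int\chi^2\overline{P^\circ}W^\circ+O(\tau^{11}e^\tau)=2\tau^{16}\operatorname{av}(\overline{P^\circ}W^\circ)+O(\tau^{11}e^\tau).\qquad∎$$

## 5. Transfer to the lower frequencies

**Proposition 4.** There are a smooth real function $w$ on $I\times\mathbb R$, Schwartz in $x$, and real numbers $\Gamma=\Gamma_n=(2+o(1))\tau^{12}e^\tau$ and $|\vartheta|\le e^\tau$, such that
$$|w|+|w_x|\lessapprox Ne^T\big(\langle x\rangle^{-l}+\langle Y\rangle^{-l}\big), \tag{5.1}$$
$$\Big\|\Big(w-\frac{K[v]}{kN}\Big)(t_{n+1})\Big\|_2+\int_Ie^{-T}\|\mathcal L_vw\|_2\,dt\lessapprox N^{-21/10}, \tag{5.2}$$
$$\big\|\big(w-N^{-2}\Gamma K[f]-\vartheta f\big)(t_n)\big\|_{(n-1)}\le N^{-3}e^\tau . \tag{5.3}$$

*Proof.* Split $\mathcal L_v=\mathcal L_p+\mathcal C+\mathcal F$, where
$$\mathcal Cw=6\big(2pfw_x-(pf)_xw\big),\qquad\mathcal Fw=6(f^2w_x-ff_xw).$$
We write $\equiv$ for equality up to $O^*(N^{-1}e^T\beta^l)$. By (3.4), such errors are acceptable in (5.2). So are errors $O^*(N^{-3}e^T\langle Y\rangle^{-l})$, since $\|\langle Y\rangle^{-1}\|_{L^2_x}\lessapprox N^{1/4}$. Throughout we use $\partial_x^rp\lessapprox N^{r-1/2}\langle Y\rangle^{-l}$.

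**Step 1: the amplified wave.** For $h=\operatorname{Re}(We^{i\phi})$ with $W=W(T,Y)$, expanding the products and using $\lambda=3Nk^2$ gives
$$\mathcal L_ph=\lambda\operatorname{Re}\Big[(\mathcal M_PW+\varepsilon\mathcal RW)e^{i\phi}+\tfrac\varepsilon2P(PW_Y-P_YW)e^{3i\phi}\Big], \tag{5.4}$$
where
$$\mathcal RW=\tfrac13W_{YYY}+|P|^2W_Y+\tfrac12\big(P^2\bar W_Y-(|P|^2)_YW-PP_Y\bar W\big).$$
Take $W=W^0+\varepsilon W^1$, with $W^0$ from Lemma 3 and
$$\mathcal M_PW^1=-\mathcal RW^0,\qquad W^1(0)=\Big(P_Y-3P\int_Y^\infty|P|^2\Big)\Big|_{T=0}.$$
Then $e^{-T}W^0$ and $e^{-T}W^1$ are tame. The coefficient of $e^{i\phi}$ in (5.4) is $\lambda\varepsilon^2\mathcal RW^1$, which is acceptable. Put $\Gamma=\operatorname{Re}\int\bar PW\,dY|_{T=\tau}$. It has the stated size by Lemma 3.

**Step 2: the terms quadratic in $f$.** Set
$$g=2\int_x^\infty f^2,\qquad g_2=3f^2+\tfrac12g^2,$$
$$h_1=\operatorname{Re}\Big[\frac{W+i\varepsilon W_Y}{iN}e^{i\phi}\Big],\qquad h_2=-N^{-2}h,\qquad w_1=gh_1+g_2h_2 .$$
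The functions $g,g_2$ and their derivatives are $O^*(\langle\max(x,0)\rangle^{-l})$. Omitting the common factor $e^T\langle Y\rangle^{-l}$, we have
$$\partial_x^rh_j\lessapprox N^{r-j},\qquad\mathcal Ah_j\lessapprox N^{-j},\qquad\partial_x^r(\partial_xh_1-h)\lessapprox N^{r-3},\qquad\partial_x^2h_2-h\lessapprox N^{-3/2}.$$
Leibniz' rule now gives
$$\mathcal L_pw_1\equiv3g_xh_x+3(g_{xx}+\partial_xg_2)h,\qquad\mathcal F(h+w_1)\equiv6f^2h_x+6(f^2g-ff_x)h .$$
These two expressions sum to zero, because $g_x=-2f^2$ and $\partial_xg_2=6ff_x-2f^2g$.

**Step 3: the terms linear in $f$.** The same bounds give
$$\mathcal C(h+w_1)\equiv6f(2ph_x-p_xh)-6f_x\,ph+6fg\,(2ph-p_xh_1).$$
Each of $ph$, $2ph_x-p_xh$ and $2ph-p_xh_1$ is the sum of a mean part, depending only on $(T,Y)$, and a second harmonic in $\phi$. The mean parts are as follows.

* For $ph$ it is $m_1=\frac k2\operatorname{Re}(\bar PW)$.
* For $2ph_x-p_xh$ it is a function $m_2$ with $N^{-1/2}e^{-T}m_2$ tame.
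* For $2ph-p_xh_1$ it is $3m_1+O^*(k\varepsilon e^T\langle Y\rangle^{-l})$.

Since $K[f]=f_x-3gf$, we obtain
$$\mathcal C(h+w_1)\equiv6m_2f-6m_1K[f]+\operatorname{Re}(S_2e^{2i\phi}). \tag{5.5}$$
Here $N^{-1/2}e^{-T}S_2$ is a finite sum of products of a tame function of $(t,x)$ and a tame function of $(T,Y)$.

Define
$$M_j=\frac2{N^2k}\int_{-\infty}^Ym_j\,dY',\qquad w_2=M_1K[f]-M_2f-N^{-2}gM_2p_x .$$
Then $\partial_tM_j=6m_j+\lambda\partial_TM_j$. Omitting the factor $e^T\langle\min(Y,0)\rangle^{-l}$, we have $M_1\lessapprox N^{-2}$ and $M_2\lessapprox N^{-1}$, and likewise for their $(T,Y)$-derivatives. Consequently
$$\begin{aligned}\mathcal L_v(M_1K[f])&\equiv6m_1K[f],\\ \mathcal L_v(-M_2f)&\equiv-6m_2f+6M_2f^2p_x,\\ \mathcal L_v(-N^{-2}gM_2p_x)&\equiv3g_xM_2p_x=-6M_2f^2p_x.\end{aligned}$$
In the last line we applied (3.2) to $N^{-2}M_2p_x$, whose envelope has size $O^*(N^{-5/2}e^T)$. Thus $\mathcal L_vw_2$ cancels the first two terms of (5.5).

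**Step 4: the higher harmonics.** It remains to remove $\operatorname{Re}(S_je^{ij\phi})$ for $j=2,3$, where $S_3$ comes from (5.4) and $N^{3/2}e^{-T}S_3$ is tame. We have
$$\mathcal A(Se^{ij\phi})=(-\Omega_jS+\mathcal D_jS)e^{ij\phi},$$
with $\Omega_j=i(j^3-j)N^3$ and $\mathcal D_j=\partial_t-3j^2N^2\partial_x+3ijN\partial_x^2+\partial_x^3$. Each application of $\mathcal D_j$ to $S_j$ costs at most $N^{2+o(1)}$. Set
$$w_3=\sum_{j=2,3}\operatorname{Re}\big[(\Omega_j^{-1}S_j+\Omega_j^{-2}\mathcal D_jS_j)e^{ij\phi}\big].$$
The operator $\mathcal L_v-\mathcal A$ costs at most $N^{1+o(1)}$. So $\mathcal L_vw_3$ cancels both harmonics, with remainders smaller by a factor $N^{-2+o(1)}$. These remainders are $O^*(N^{-3/2}e^T\beta^l)$ and $O^*(N^{-7/2}e^T\langle Y\rangle^{-l})$, both acceptable.

**Step 5: the initial value.** Let $w_4$ solve $\mathcal L_fw_4=0$, with
$$w_4=(kN)^{-1}\big(K[f]-6\|p\|_2^2f\big)\quad\text{at }t_{n+1}.$$
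Integration by parts gives $\frac d{dt}\|w_4\|_{H^r}^2\lesssim\|f\|^2_{C^{r+1}}\|w_4\|_{H^r}^2$, and $|I|\sup_I\|f\|^2_{C^{r+1}}\to0$. Applying the same estimate inductively to $x^jw_4$ shows that $w_4$ is tame. Hence $\mathcal L_vw_4\lessapprox N\beta^l$. By (3.4), at each time either $\beta^{20}\le N^{-2}$ or $e^T\ge e^{\tau-1}\ge N^2$. So $\mathcal L_vw_4\equiv0$.

Set $w=h+w_1+w_2+w_3+w_4$. The bounds above give (5.1) and the integral estimate in (5.2).

At $t_{n+1}$ the waves $p$ and $f$ are separated, by (3.4). Thus $w=h+w_4+O^*(N^{-4})$ in $L^2$, and $K[v]=K[p]+kNw_4$ up to a negligible error. Integrating the oscillating part of $p^2$ by parts gives
$$\int_x^\infty p^2\,dx'=\frac k2\int_Y^\infty|P|^2\,dY'+O^*(k^2/N).$$
By the choice of $W^0(0)$ and $W^1(0)$, it follows that $K[p]/(kN)=h+O^*(\varepsilon^2\langle Y\rangle^{-l})$ at $t_{n+1}$. This proves (5.2).

**Step 6: the final value.** At $t_n$,
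$$w=M_1K[f]-M_2f+w_4+O^*(e^\tau\langle Y\rangle^{-l}).$$
Now $Y\ge kR/2$ for $x\ge-R/2$, while $f$ and $K[f]$ are negligible for $x\le-R/2$. So we may replace $M_j$ by $M_j(\tau,+\infty)$, at the cost of $e^\tau$ times a negligible error. We have $M_1(\tau,+\infty)=N^{-2}\Gamma$, and we put $\vartheta=-M_2(\tau,+\infty)$. Then (3.5) and $\|w_4\|_2\lessapprox1$ give (5.3). ∎

## 6. Stability with the sharp growth rate

Errors must not grow faster than the signal, so we need the exact rate $e^T$. Let $\sigma=\langle\gamma x\rangle^{-200}$. Then
$$\rho'=\gamma\sigma^2,\qquad\sigma^2+|\rho'''|\lesssim\rho,\qquad\langle x\rangle^{-l}+\langle Y\rangle^{-l}\lesssim\sigma^3\quad\text{on }I .$$

**Lemma 5.** Let $u$ be an $H^\infty$ solution of (1.3) on $I$. Let $U$ be smooth and Schwartz in $x$, with $|U-v|+|(U-v)_x|\le N^{-90}\sigma^3$. Put $F=\mathcal AU+6iJ(U)U$ and
$$\mathcal E=\|(u-U)(t_{n+1})\|_{(n)}+\int_Ie^{-T}\|F\|_2\,dt .$$
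If $e^\tau\mathcal E\le N^{-50}$, then $\|u-U\|_{(n)}\le Ce^T\mathcal E$ on $I$, with $C$ independent of $n$, $u$ and $U$.

*Proof.* Put $z=u-U$, $E=\|z\|_{(n)}$, $D=\|\sigma z_x\|_2$ and $q=\operatorname{Im}(\bar Uz)$. By a continuity argument we may assume $E\le N^{-40}$. We have
$$U\lessapprox\sigma^3,\qquad U_x\lessapprox N^{1/2}\sigma^3,\qquad\|\sigma z\|_\infty\lesssim E+D.$$
The equation for $z$ is
$$\mathcal Az=-6iJ(u)z-6i\big(q_x-2\operatorname{Im}(\bar U_xz)+J(z)\big)U-F. \tag{6.1}$$
The first term on the right drops out of the weighted mass identity, which reads
$$(E^2)'+3\gamma D^2=\int\Big(\rho'''|z|^2+6\rho'q^2+24\rho q\operatorname{Im}(\bar U_xz)-12\rho qJ(z)-2\rho\operatorname{Re}(\bar zF)\Big).$$
The term containing $J(z)$ is $O^*(E(E+D)D)$, hence at most $E^2+\gamma D^2$. Replacing $U$ by $v$ in the third term costs $O(E^2)$. Therefore
$$(E^2)'+2\gamma D^2\le12\int\rho\,(v^2)_x(\operatorname{Im}z)^2+CE^2+CE\|F\|_2 .$$

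Let $p_+=\frac k2Pe^{i\phi}$, $\omega=\rho^{1/2}\sigma^3$ and $\zeta=\omega\operatorname{Im}z$. Then $\|\zeta\|_2\le E$. Both $(|p_+|^2)_x$ and $(1-\sigma^6)(p^2)_x$ are $O(1)$, the latter because $1-\sigma^6\lesssim\gamma^2x^2$. Hence
$$(E^2)'+2\gamma D^2\le24\operatorname{Re}\int(p_+^2)_x\zeta^2+C\mu(t)E^2+CE\|F\|_2, \tag{6.2}$$
where $\mu=1+\|(pf)_x\|_\infty+\|(f^2)_x\|_\infty$. By (3.4) and $|I|N_{n-1}^C\to0$, we have $\int_I\mu\lesssim1$.

Split $\zeta=\zeta_++\zeta_-$ into positive and negative frequencies. Since $p_+$ has frequencies in $[N-2k,N+2k]$, the term $\zeta_+^2$ contributes nothing to (6.2). Since $\zeta$ is real, $\|\zeta_-\|_2^2\le E^2/2$. By (3.3), $\|(p_+^2)_x\|_\infty\le\frac\lambda6(1+C/\tau)$. So $\zeta_-^2$ contributes at most $2\lambda(1+C/\tau)E^2$.

We remove the cross term by a normal form. Define
$$Q(\zeta,\tilde\zeta)=-\frac{16}{(2\pi)^3}\operatorname{Re}\int_{\xi_1+\dots+\xi_4=0,\ \xi_3>0}\frac{\hat p_+(\xi_1)\hat p_+(\xi_2)\hat\zeta(\xi_3)\hat{\tilde\zeta}(\xi_4)}{(\xi_1+\xi_3)(\xi_2+\xi_3)} .$$
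On this set $\sum\xi_j^3=-3(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)$. As $\mathcal Ap_+=0$,
$$\frac d{dt}Q(\zeta,\zeta)=48\operatorname{Re}\int(p_+^2)_x\zeta_+\zeta_-+Q(\mathcal A\zeta,\zeta)+Q(\zeta,\mathcal A\zeta).$$
Each factor in the denominator is $\gtrsim N+|\xi_3|+|\xi_4|$, and $\|\hat p_+\|_1\lesssim1$. Thus
$$|Q(\zeta,\tilde\zeta)|+|Q(\tilde\zeta,\zeta)|\lesssim N^{-1}\|\zeta\|_2\|\tilde\zeta\|_{H^{-1}} .$$

To estimate $\mathcal A\zeta$, multiply (6.1) by $\omega$. Besides $\omega F$ there are three contributions.

* The commutator $[\partial_x^3,\omega]z=3(\omega'z_x)_x+\omega'''z$ is $O(\gamma D+E)$ in $H^{-1}$.
* The terms linear in $z$ are $O^*(N^{1/2}E)$ in $H^{-1}$, after moving the derivative off $z$.
* The quadratic and cubic terms are $O^*(ED+N^{1/2}E^2)+O(E(E+D)D)$ in $L^1\subset H^{-1}$.

Hence $\|\mathcal A\zeta\|_{H^{-1}}\lesssim NE+\gamma D+ED^2+\|F\|_2$. The two terms containing $\mathcal A\zeta$ therefore total at most $CE^2+\gamma D^2+CE\|F\|_2$.

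It follows that $\tilde E^2=E^2-Q(\zeta,\zeta)=(1+O(N^{-1}))E^2$ satisfies
$$(\tilde E^2)'\le\big(2\lambda+C\lambda/\tau+C\mu\big)\tilde E^2+C\tilde E\|F\|_2 .$$
Since $\lambda|I|=\tau$, Gronwall's inequality gives $E\le Ce^T\mathcal E\le CN^{-50}$. This also closes the continuity argument. ∎

## 7. Proof of Theorem 2

Define $\delta_n=\prod_{j=n_*}^n(\varepsilon_j\Gamma_j)^{-1}$. Since $\log(\varepsilon_j\Gamma_j)=100\nu_{j+1}+O(\nu_j)$, we have $\delta_n=N_{n+1}^{-100+o(1)}$.

Fix $\alpha\in[0,1]$. Say that $u$ has property $(\star_n)$ if, for some real $\theta$,
$$\big\|\big(e^{-i\theta}u-v_n-i\alpha\delta_nK[v_n]\big)(t_{n+1})\big\|_{(n)}\le\delta_nN_{n+1}^{-1/20}.$$

**The induction step.** We claim there is $n_0$ such that, for all $n>n_0$ and all $H^\infty$ solutions, $(\star_n)$ implies $(\star_{n-1})$.

By phase invariance take $\theta=0$. Let $\hat\delta=kN\delta_n$ and $U=v+i\alpha\hat\delta w$, with $w$ from Proposition 4. Then
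$$\hat\delta N^{-2}\Gamma=\delta_{n-1},\qquad\hat\delta e^\tau=\delta_{n-1}N^{2+o(1)}=N^{-98+o(1)}.$$
By (5.1), $U$ satisfies the pointwise hypothesis of Lemma 5. By $(\star_n)$, (3.1), (5.1) and (5.2),
$$\mathcal E\lessapprox\delta_nN_{n+1}^{-1/20}+\hat\delta N^{-21/10}+\hat\delta^2e^\tau N^3\lessapprox\hat\delta N^{-21/10}.$$
Lemma 5 and $\rho_{n-1}\le2\rho_n$ give
$$\|(u-U)(t_n)\|_{(n-1)}\lessapprox\delta_{n-1}N^{-1/10}.$$

Put $\theta'=\alpha\hat\delta\vartheta=O^*(N^{-98})$. We use (5.3), and discard $p$ by (3.5). At time $t_n$, in the norm $\|\cdot\|_{(n-1)}$,
$$U=f+i\theta'f+i\alpha\delta_{n-1}K[f]+O^*(\delta_{n-1}N^{-1})=e^{i\theta'}\big(f+i\alpha\delta_{n-1}K[f]\big)+O^*(\delta_{n-1}N^{-1}).$$
Since $N^{-1/10+o(1)}\le N^{-1/20}$ for large $n$, this proves $(\star_{n-1})$.

**Smooth approximations.** Let
$$\varphi_m=\big(v_m+i\alpha\delta_mK[v_m]\big)(t_{m+1}).$$
These are Schwartz functions. They converge to $u_0$ in every $H^s$ with $s<1/4$, because $v_m(0)\to u_0$, $t_{m+1}\to0$, and $\delta_m\|K[v_m](t_{m+1})\|_{H^1}\to0$.

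Let $u_m$ be the global solution with $u_m(0)=\varphi_m$, given by Theorem 1. Its translate $u_m(\cdot-t_{m+1})$ has property $(\star_m)$. It therefore has $(\star_n)$ for all $n_0\le n\le m$.

**Passage to the limit.** For a fixed weight $\rho$ as above, Kato's identity reads
$$\frac d{dt}\int\rho|u_m|^2+3\int\rho'|\partial_xu_m|^2=\int\rho'''|u_m|^2 .$$
Together with mass conservation, it bounds $u_m$ in $L^\infty_tL^2_x\cap L^2_tH^1_{\rm loc}$ on bounded time intervals. By the Gagliardo–Nirenberg inequality, $u_m$ is locally bounded in $L^6_{t,x}$ and $J(u_m)u_m$ is locally bounded in $L^{4/3}_tL^1_x$. The equation then makes $u_m$ equicontinuous in time with values in weak $L^2$.

A subsequence therefore converges weakly in $L^2$, locally uniformly in time, to a limit $u^\alpha$ with $u^\alpha(0)=u_0$. By Rellich's theorem and interpolation the convergence is strong in $L^2_{\rm loc}$, hence in $L^4_{\rm loc}$. The derivatives $\partial_xu_m$ converge weakly in $L^2_{\rm loc}$. So $u^\alpha$ solves (1.3) and lies in the stated class.

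By equicontinuity, $u_m(t_{n+1}-t_{m+1})\rightharpoonup u^\alpha(t_{n+1})$. Compactness of the circle and weak lower semicontinuity show that $u^\alpha$ has $(\star_n)$ for every $n\ge n_0$.

**The limits are distinct.** At time $t_{n+1}$ we have $\int v_n\partial_xv_n=0$ and
$$c_n:=\int K[v_n]\,\partial_xv_n=\|\partial_xv_n\|_2^2-3\|v_n\|_4^4=N_n^{3/2+o(1)}.$$
Also $\|\rho_n^{-1/2}\partial_xv_n\|_2\lessapprox N_n$. Testing $(\star_n)$ against $\partial_xv_n$ gives
$$\alpha=\lim_{n\to\infty}\frac1{c_n\delta_n}\Big|\int u^\alpha(t_{n+1})\,\partial_xv_n(t_{n+1})\,dx\Big| .$$
Since $t_n\downarrow0$, the restriction of $u^\alpha$ to any interval $(0,t_*)$ determines $\alpha$. By weak continuity in time, different $\alpha$ give different distributions on $(0,t_*)\times\mathbb R$. A continuous extension of the solution map to $u_0$ would force all these limits to coincide, so none exists. ∎

## References

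[BG] A. Belloni, F. Giuliani, arXiv:2610.14786.

[C1] X. Carvajal, *Sharp global well-posedness for a higher order Schrödinger equation*, J. Fourier Anal. Appl. 12 (2006); arXiv:math/0504568.

[C2] X. Carvajal, Quart. Appl. Math. 71 (2013), 267–281.

[C3] X. Carvajal, Electron. J. Differential Equations 2004, No. 13.

[CCT] M. Christ, J. Colliander, T. Tao, Amer. J. Math. 125 (2003).

[CKSTT] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, J. Amer. Math. Soc. 16 (2003).

[CP] M. Coiculescu, S. Palasek, arXiv:2503.14699.

[G] Z. Guo, J. Math. Pures Appl. 91 (2009).

[HKV] B. Harrop-Griffiths, R. Killip, M. Vişan, Forum Math. Pi 12 (2024), e6.

[Ka] T. Kato, *On the Cauchy problem for the (generalized) Korteweg–de Vries equation*, Adv. Math. Suppl. Stud. 8 (1983).

[Ki] N. Kishimoto, Differential Integral Equations 22 (2009), 447–464.

[KPV1] C. Kenig, G. Ponce, L. Vega, Comm. Pure Appl. Math. 46 (1993).

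[KPV2] C. Kenig, G. Ponce, L. Vega, Duke Math. J. 106 (2001).

[L] C. Laurey, Nonlinear Anal. 29 (1997).

[P] S. Palasek, arXiv:2407.06179.

[S] G. Staffilani, *On the generalized Korteweg–de Vries-type equations*, Differential Integral Equations 10 (1997).

[W] H. Wang, Electron. J. Differential Equations 2007, No. 04.
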